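\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Abelian division fields and class numbers]{Abelian division fields of CM elliptic curves via class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with complex multiplication, defined over $F=\Q(j(E))$. Hamakiotes and Lozano-Robledo determined all $E$ and $N\geq 2$ for which $F(E[N])/F$ is abelian, starting from the classification of the $\ell$-adic Galois images of CM curves. In this article we give a short proof of their full theorem that needs no description of these images. The trace map $z\mapsto z+\bar z$ turns an abelian division field into an inequality between two class numbers, and this inequality treats all levels, orders and twists at once.
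\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$, and let $N\geq 2$. The coordinates of the $N$-torsion points of $E$ generate a Galois extension $F(E[N])$ of $F$, the $N$-division field, and we write $G_{E,N}$ for its Galois group. By the Weil pairing, this field contains a primitive $N$-th root of unity $\zeta_N$ (\cite[Ch.~III, Cor.~8.1.1]{silverman}). We are concerned with two ways in which it can be small:
\begin{enumerate}
\item the group $G_{E,N}$ is abelian;
\item the inclusion $F(\zeta_N)\subseteq F(E[N])$ is an equality.
\end{enumerate}

For $F=\Q$, Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GJLR} found all curves with either property. Hamakiotes and Lozano-Robledo \cite{HLR} did the same for curves with complex multiplication (CM) over $F=\Q(j(E))$. Their proof, the only one known to us, goes through the $\ell$-adic images classified in \cite{LR} one at a time. It also uses results of Zywina \cite{zywina}, Magma computations modulo $8$, and a separate argument for $N=6$.

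Our aim is to prove their results from two textbook facts: the degree of a CM $j$-invariant is a class number, and the class numbers of nested orders are related by an explicit formula. Let $K\subset\CC$ be an imaginary quadratic field of discriminant $\Delta_K$, and let $\OO$ be its order of conductor $f\geq 1$, which has discriminant $\Delta=\Delta_Kf^2$. From now on, $E$ has CM by $\OO$ and is defined over $F=\Q(j(E))$. We have $j(E)=0$ exactly when $\Delta=-3$, and $j(E)=1728$ exactly when $\Delta=-4$. In these two cases $F=\Q$, and $E$ has a model $y^2=x^3+d$ or $y^2=x^3+dx$, respectively. The letter $d$ always denotes a non-zero integer.

The main theorem settles property (1).

\begin{theorem}[{\cite[Theorem 1.1]{HLR}}]\label{thm-main}
Let $E/F$ be as above, and let $N\geq 2$. If $G_{E,N}$ is abelian, then $N\leq 4$ and $G_{E,N}\cong(\Z/2\Z)^k$ with $0\leq k\leq 3$. More precisely, $G_{E,N}$ is abelian in the following cases and in no others.
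\begin{enumerate}
\item $N=2$, and one of the following holds.
\begin{enumerate}
\item $j(E)\neq 0,1728$, and either $\Delta_Kf^2\equiv 0\bmod 4$, or $f$ is odd and $\Delta_K\equiv 1\bmod 8$. The group is $\Z/2\Z$.
\item $j(E)=1728$. For a model $y^2=x^3-dx$, the group is trivial if $d$ is a square, and $\Z/2\Z$ otherwise.
\item $j(E)=0$, and $E$ has a model $y^2=x^3+d$ where $d$ is a cube. The group is $\Z/2\Z$.
\end{enumerate}
\item $N=3$, $j(E)=0$, and $E$ has a model $y^2=x^3+d$ where $-4d$ is a cube. The group is $\Z/2\Z$ if $d$ or $-3d$ is a square, and $(\Z/2\Z)^2$ otherwise.
\item $N=4$, $j(E)=1728$, and $E$ has a model $y^2=x^3\pm t^2x$ where $t$ is a positive square-free integer. The group is $(\Z/2\Z)^2$ if $t\in\{1,2\}$, and $(\Z/2\Z)^3$ otherwise.
\end{enumerate}
\end{theorem}

The answer for property (2) is a quick consequence.

\begin{theorem}[{\cite[Theorem 1.2]{HLR}}]\label{thm-cyclo}
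Let $E/F$ be as above, and let $N\geq 2$. The equality $F(E[N])=F(\zeta_N)$ holds in exactly two situations:
\begin{enumerate}
\item $N=2$, and $E/\Q$ has a model $y^2=x^3-d^2x$;
\item $N=3$, and $E/\Q$ has a model $y^2=x^3+d$ where $-4d$ is a cube and one of $d$, $-3d$ is a square.
\end{enumerate}
\end{theorem}

The idea of the proof is as follows. We may take $E(\CC)=\CC/\OO$. The trace $z\mapsto z+\bar z$ maps $E[N]$ onto a cyclic group $C_m$ of order
\begin{equation}\label{eq-m}
m=N/\gcd(2,\Delta,N),
\end{equation}
and $E/C_m$ has CM by the order of discriminant $m^2\Delta$. If $G_{E,N}$ is abelian, then Galois commutes with complex conjugation, so it preserves $C_m$ up to automorphisms of $E$. Hence $j(E/C_m)\in\Q(j(E))$, and the class numbers satisfy $h(m^2\Delta)\leq h(\Delta)$. The pairs $(N,\Delta)$ that satisfy this inequality are precisely those that appear in Theorem \ref{thm-main}.

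Several ingredients come from earlier work. The passage from an abelian division field to rational isogenies, with the help of complex conjugation, is made for odd primes over $\Q$ in \cite[Thm.~3.8 and Cor.~3.9]{GJLR}; Allen and Genao \cite{AG} remark that the argument carries over to real number fields. Isogenies over $\Q(j(E))$ and real models of CM curves were studied by Kwon \cite{kwon} and by Bourdon, Clark and Stankewicz \cite{BCS}, who also treat points of order $2$. The link between torsion of CM curves and ring class fields of suborders appears in work of Parish \cite{parish} and of Bourdon and Clark \cite{BC}. The explicit division fields for $j=0$ and $1728$ are also known (see \cite[\S 4]{GJLR} and \cite[Lemma 4.9]{HLR}). We assume none of these results. What we add is the use of the trace on the whole of $E[N]$, which makes it unnecessary to work prime by prime.

\subsection{Structure of the paper}
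Section \ref{sec-examples} illustrates the class number inequality. Section \ref{sec-background} states the two classical facts and solves the inequality, and Section \ref{sec-small} computes the division fields that it does not exclude. The trace argument and the proof of Theorem \ref{thm-main} are in Section \ref{sec-proof}, and Theorem \ref{thm-cyclo} is deduced in Section \ref{sec-cyclo}.

\section{Examples}\label{sec-examples}

The curves below are defined over $\Q$, and $m$ is as in \eqref{eq-m}. They play no role in the proofs.

\subsection{$N=2$}
\begin{itemize}
\item The curve $y^2=x(x^2+4x+2)$ has $\Delta=-8$ and $2$-division field $\Q(\sqrt2)$. Since $m=1$, the inequality holds trivially.
\item The curve $y^2=(x+7)(x^2-7x+14)$ has $\Delta=-7$ and $2$-division field $\Q(\sqrt{-7})$. Now $m=2$, and $h(-28)=h(-7)=1$.
\end{itemize}

\subsection{$N=3$}
\begin{itemize}
\item The curve $y^2=x^3-2$ has $\Delta=-3$ and $3$-division field $\Q(\sqrt{-3},\sqrt{-2})$. We have $m=3$, and $h(-27)=h(-3)=1$.
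\item Its twist $y^2=x^3+1$ has the non-abelian $3$-division field $\Q(\sqrt{-3},\sqrt[3]{4})$. Thus the answer can depend on the model as well as on $(N,\Delta)$.
\end{itemize}

\subsection{$N=4$}
\begin{itemize}
\item The curves $y^2=x^3-x$ and $y^2=x^3-25x$ have $\Delta=-4$, and their $4$-division fields are $\Q(\zeta_8)$ and $\Q(\zeta_8,\sqrt5)$. We have $m=2$, and $h(-16)=h(-4)=1$.
\end{itemize}

\section{Background and Preliminary Results}\label{sec-background}

We write $h(\Delta)$ for the class number of $\OO$, and $j(\OO)$ for the $j$-invariant of $\CC/\OO$. For $m\geq 1$, let $\OO_m=\Z+m\OO$ be the order of discriminant $m^2\Delta$. The group $\OO^\times$ has order $6$ if $\Delta=-3$, order $4$ if $\Delta=-4$, and order $2$ if $\Delta<-4$. The Kronecker symbol $\left(\frac{\Delta}{2}\right)$ is $0$ for even $\Delta$, it is $1$ for $\Delta\equiv 1\bmod 8$, and it is $-1$ for $\Delta\equiv 5\bmod 8$.

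Beyond the basic theory of elliptic curves in \cite[Ch.~III and VI]{silverman}, we use only the following.

\begin{theorem}[{\cite[Prop.~13.2 and Cor.~7.28]{cox}}]\label{thm-classical}
Let $\OO$ be any imaginary quadratic order, and let $\Delta$ be its discriminant.
\begin{enumerate}
\item The number $j(\OO)$ is algebraic of degree $h(\Delta)$ over $\Q$. Its conjugates are the $j$-invariants of the complex elliptic curves with CM by $\OO$.
\item For every $m\geq 1$,
\[
h(m^2\Delta)=\frac{h(\Delta)\,m}{[\OO^\times:\OO_m^\times]}\prod_{p\mid m}\left(1-\left(\frac{\Delta}{p}\right)\frac1p\right).
\]
\end{enumerate}
\end{theorem}

Conjugating $E/F$ by an automorphism of $\Qbar\subset\CC$ does not affect Theorems \ref{thm-main} and \ref{thm-cyclo}. So we assume that $j(E)=j(\OO)$, and we identify
\[
E(\CC)=\CC/\OO,\qquad E[N]=\tfrac1N\OO/\OO,\qquad \operatorname{End}(E)=\OO.
\]
Each $\sigma\in G_F=\Gal(\Qbar/F)$ acts on $\operatorname{End}(E)$ by a ring automorphism $\alpha\mapsto\alpha^\sigma$. Thus, for $\alpha\in\OO$ and $P\in E(\Qbar)$,
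\begin{equation}\label{eq-semilinear}
\sigma(\alpha P)=\alpha^\sigma\sigma(P),\qquad\text{where }\alpha^\sigma\in\{\alpha,\bar\alpha\}.
\end{equation}

Since $\overline{\OO}=\OO$, the number $j(\OO)$ is real, and so $F\subset\mathbb R$. Complex conjugation of coordinates therefore defines an antiholomorphic group automorphism $c$ of $E(\CC)$, which acts on $E[N]$ as an element of $G_{E,N}$. The map $z\mapsto\bar z$ is another antiholomorphic group automorphism of $\CC/\OO$, so the two differ by a holomorphic one. That is, there is a unit $u\in\OO^\times$ such that
\begin{equation}\label{eq-conj}
c(z)=u\bar z\qquad\text{for all }z\in\CC/\OO.
\end{equation}

Finally, let $C_m\subset\CC/\OO$ be the cyclic group of order $m$ generated by $1/m$. Galois can rarely preserve it, even up to units.

\begin{lemma}\label{lem-classnumber}
Let $m\geq 2$. Suppose that for each $\sigma\in G_F$ there is some $v\in\OO^\times$ with $\sigma(C_m)=vC_m$. Then one of the following holds:
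\begin{itemize}
\item $\Delta\equiv 1\bmod 8$ and $m=2$;
\item $\Delta=-4$ and $m=2$;
\item $\Delta=-3$ and $m\in\{2,3\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $E/C_m$ corresponds to the lattice $\frac1m\Z+\OO=\frac1m\OO_m$, so its $j$-invariant is $j(\OO_m)$. For $\sigma\in G_F$ we have
\[
(E/C_m)^\sigma\cong E/\sigma(C_m)=E/vC_m\cong E/C_m
\]
over $\Qbar$, because $v$ is an automorphism of $E$. Hence $j(\OO_m)\in F$, and Theorem \ref{thm-classical}(1) gives $h(m^2\Delta)\leq h(\Delta)$. As $\OO_m^\times=\{\pm1\}$, Theorem \ref{thm-classical}(2) rewrites this as
\[
\prod_{p^e\parallel m}p^{e-1}a_p\leq\frac{|\OO^\times|}{2},\qquad\text{where }a_p=p-\left(\frac{\Delta}{p}\right)\geq p-1.
\]
If $\Delta<-4$, the bound is $1$, which forces $m=2$ and $a_2=1$, that is, $\Delta\equiv1\bmod 8$. If $\Delta=-4$, the bound is $2$, while $a_2=2$ and $a_p\geq4$ for $p\geq 3$; so $m=2$. If $\Delta=-3$, the bound is $3$, while $a_2=a_3=3$ and $a_p\geq 4$ for $p\geq5$; so $m\in\{2,3\}$.
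\end{proof}

\section{Abelian and non-abelian division fields of level $2$, $3$ and $4$}\label{sec-small}

In this section we study $G_{E,N}$ for the pairs $(N,\Delta)$ that appear in Theorem \ref{thm-main}. We start with $j(E)\neq 0,1728$.

\begin{prop}\label{prop-two}
Suppose that $\Delta<-4$, and that $\Delta$ is even or $\Delta\equiv1\bmod 8$. Then $G_{E,2}\cong\Z/2\Z$.
\end{prop}

\begin{proof}
Write $\OO=\Z[\tau]$, where $\tau$ is a root of $g=x^2-\Delta/4$ if $\Delta$ is even, and of $g=x^2-x+(1-\Delta)/4$ if $\Delta\equiv1\bmod 8$. The $\OO$-submodules of order $2$ in $E[2]\cong\OO/2\OO\cong\mathbb F_2[x]/(g)$ correspond to the distinct roots of $g$ in $\mathbb F_2$. There is one in the first case and there are two in the second, and $G_F$ permutes these submodules by \eqref{eq-semilinear}. So $G_{E,2}\subseteq S_3$ is not transitive on the three points of order $2$, and $|G_{E,2}|\leq 2$.

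If $\Delta$ is even, then $G_F$ does not preserve $C_2$, by Lemma \ref{lem-classnumber}. If $\Delta$ is odd, then \eqref{eq-conj} with $u=\pm1$ shows that $c$ sends $\tau/2\in E[2]$ to $\bar\tau/2$. This is a different point, because $(\tau-\bar\tau)/2=\tau-\frac12\notin\OO$. In both cases $G_{E,2}$ is non-trivial.
\end{proof}

For $j(E)=0$ and $1728$ the division fields we need are generated by radicals, so we record a standard observation.

\begin{lemma}\label{lem-radical}
Let $r\neq 0$ be a real number in an abelian extension of $\Q$, and suppose that $r^n\in\Q$ for some $n\geq1$. Then $r^2\in\Q$. In particular, $r\in\Q$ if $n=3$.
\end{lemma}

\begin{proof}
Every automorphism $\sigma$ of the extension commutes with complex conjugation, so $\sigma(r)$ is real. Since $\sigma(r)^n=r^n$, we get $\sigma(r)=\pm r$, and $\sigma$ fixes $r^2$.
\end{proof}

\begin{prop}\label{prop-j0}
Let $E/\Q$ be the curve $y^2=x^3+d$.
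\begin{enumerate}
\item $G_{E,2}$ is abelian if and only if $d$ is a cube, and then $\Q(E[2])=\Q(\sqrt{-3})$.
\item $G_{E,3}$ is abelian if and only if $-4d$ is a cube, and then $\Q(E[3])=\Q(\sqrt{-3},\sqrt d)$.
\end{enumerate}
\end{prop}

\begin{proof}
The $2$-division field is the splitting field of $x^3+d$. The $3$-division polynomial is $3x(x^3+4d)$, so the points of order $3$ are $(0,\pm\sqrt d)$ and the points $(x,\pm\sqrt{-3d})$ with $x^3=-4d$. Taking real cube roots, we obtain
\[
\Q(E[2])=\Q\bigl(\sqrt{-3},\sqrt[3]{d}\bigr),\qquad \Q(E[3])=\Q\bigl(\sqrt{-3},\sqrt d,\sqrt[3]{-4d}\bigr).
\]
By Lemma \ref{lem-radical}, each field can be abelian only if its cube root is rational. The converse is clear.
\end{proof}

\begin{prop}\label{prop-j1728}
Let $E/\Q$ be the curve $y^2=x^3+dx$.
\begin{enumerate}
\item $\Q(E[2])=\Q(\sqrt{-d})$.
\item $G_{E,4}$ is abelian if and only if $d=\pm t^2$ for a positive integer $t$, and then $\Q(E[4])=\Q(i,\sqrt2,\sqrt t)$.
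\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate. For (2), choose $a\in\CC$ with $a^4=-d$. The points
\[
P=\bigl(ia^2,\,(1-i)a^3\bigr),\qquad Q=\bigl((1+\sqrt2)a^2,\,(2+\sqrt2)a^3\bigr)
\]
lie on $E$. The double of a point $(x,y)$ has first coordinate $(x^2+a^4)^2/(4y^2)$, which gives $2P=(0,0)$ and $2Q=(a^2,0)$. These generate $E[2]$, so $P$ and $Q$ generate $E[4]$. The field $\Q(E[4])$ contains $i$ by the Weil pairing. It then contains $a$, from $y(P)/x(P)$, and $\sqrt2$, from $x(Q)$. Therefore
\[
\Q(E[4])=\Q(i,\sqrt2,a)=\Q\bigl(i,\sqrt2,\sqrt[4]{|d|}\bigr),
\]
where the last step uses that $a/\sqrt[4]{|d|}$ is a power of $\zeta_8\in\Q(i,\sqrt2)$. By Lemma \ref{lem-radical}, this field can be abelian only if $|d|$ is a square. The converse is clear.
\end{proof}

\section{Proof that $G_{E,N}$ is non-abelian in all other cases}\label{sec-proof}

We now come to the main step, which applies to every $N\geq2$.

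\begin{prop}\label{prop-trace}
If $G_{E,N}$ is abelian, then one of the following holds:
\begin{itemize}
\item $N=2$, and $\Delta$ is even or $\Delta\equiv1\bmod 8$;
\item $N=4$ and $\Delta=-4$;
\item $N\in\{2,3\}$ and $\Delta=-3$.
\end{itemize}
\end{prop}

\begin{proof}
Define a homomorphism $T\colon E[N]\to E[N]$ by
\[
T(z)=z+\bar z=z+\bar u\,c(z),
\]
where the second equality follows from \eqref{eq-conj} and $u\bar u=1$. The numbers $1$ and $(\Delta+\sqrt\Delta)/2$ form a $\Z$-basis of $\OO$, and their traces are $2$ and $\Delta$. So the image of $T$ is generated by $2/N$ and $\Delta/N$, which means that
\[
T(E[N])=C_m,\qquad\text{where } m=N/\gcd(2,\Delta,N).
\]

Let $\sigma\in G_F$ and $P\in E[N]$, and put $z=\sigma(P)$. Since $\sigma$ commutes with $c$ on $E[N]$, equations \eqref{eq-semilinear} and \eqref{eq-conj} give
\[
\sigma(T(P))=z+(\bar u)^\sigma c(z)=
\begin{cases}
z+\bar z=T(z)&\text{if }(\bar u)^\sigma=\bar u,\\
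z+u^2\bar z=u\,T(\bar uz)&\text{if }(\bar u)^\sigma=u.
\end{cases}
\]
As $P$ runs through $E[N]$, so do $z$ and $\bar uz$. Hence $\sigma(C_m)$ is $C_m$ or $uC_m$.

If $m=1$, then $N=2$ and $\Delta$ is even. If $m\geq2$, then we are in one of the three cases of Lemma \ref{lem-classnumber}. In the two cases with $\Delta$ odd we have $N=m$, and in the case $\Delta=-4$, $m=2$ we have $N=4$. This gives the stated list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-trace}, only the following cases remain.
\begin{itemize}
\item $\Delta<-4$ and $N=2$, with $\Delta$ even or $\Delta\equiv1\bmod 8$. An even discriminant is divisible by $4$, and $\Delta_Kf^2\equiv1\bmod8$ holds exactly when $f$ is odd and $\Delta_K\equiv1\bmod 8$. So Proposition \ref{prop-two} gives (1a).
\item $\Delta=-3$ and $N\in\{2,3\}$. Proposition \ref{prop-j0} gives (1c) and (2), because $\Q(\sqrt{-3},\sqrt d)$ is quadratic if $d$ or $-3d$ is a square, and biquadratic otherwise.
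\item $\Delta=-4$ and $N\in\{2,4\}$. Proposition \ref{prop-j1728}(1), applied to $-d$, gives (1b). For $N=4$, choose a model with $d$ free of fourth powers, so that the integer $t$ in Proposition \ref{prop-j1728}(2) is square-free. The field $\Q(i,\sqrt2,\sqrt t)$ has group $(\Z/2\Z)^2$ if $t\in\{1,2\}$, and $(\Z/2\Z)^3$ otherwise. This gives (3).
\end{itemize}
Every abelian group found above is $(\Z/2\Z)^k$ with $0\leq k\leq3$, so the proof is complete.
\end{proof}

\begin{remark}
Lemma \ref{lem-radical} and Proposition \ref{prop-trace} use only that Galois commutes with complex conjugation. So the proof shows slightly more: with the normalization $j(E)=j(\OO)$, the group $G_{E,N}$ is abelian as soon as $c$ lies in its center.
\end{remark}

\section{Cyclotomic division fields}\label{sec-cyclo}

It remains to pick out the cyclotomic fields from the list in Theorem \ref{thm-main}.

\begin{proof}[Proof of Theorem \ref{thm-cyclo}]
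The extension $F(\zeta_N)/F$ is abelian, so we may assume that $(E,N)$ is listed in Theorem \ref{thm-main}. Since $F(\zeta_N)\subseteq F(E[N])$, the two fields agree if and only if $|G_{E,N}|=[F(\zeta_N):F]$.

For $N=2$ this says that $G_{E,2}$ is trivial, which happens exactly for the curves $y^2=x^3-d^2x$. For $N=3$ and $N=4$ we have $F=\Q$, and the condition is $|G_{E,N}|=2$. When $N=3$, it holds exactly for the curves $y^2=x^3+d$ with $-4d$ a cube and $d$ or $-3d$ a square. When $N=4$ it never holds, because $|G_{E,4}|\geq4$.
\end{proof}

\end{document}
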